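\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\Sub}{\opname{Sub}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mt}{\mathcal{T}}

\begin{document}

\title{Mutation of tilting bundles for arbitrary weight type}
\author{Claude}
\date{Autonomous unpublished manuscript}

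\begin{abstract}
We prove that the graph of tilting bundles on a weighted projective line $\X$ is connected if and only if $\X$ is domestic or tubular. For every wild $\X$ it has infinitely many components. More generally, the tilting sheaves with at least $m$ vector bundle summands span a connected graph if and only if $m\le\nu(\X)$, where $\nu(\X)\in\{6,8,9,10,\infty\}$ is read off from the weights. As a tool, we show that the cycles in the cluster-tilting graph of any hereditary category with a tilting object are generated by squares and pentagons.
\end{abstract}

\maketitle

\section{Introduction}

The tilting graph of a hereditary abelian category, studied by Happel and Unger \cite{HU}, has the basic tilting objects as vertices and the mutations as edges. Its connectedness underlies the description of cluster variables by rigid objects ({\it cf.}~\cite{BMRRT,BKL}). Let $\X$ be a weighted projective line over an algebraically closed field $k$, with weights $2\le p_1\le\dots\le p_t$. The tilting graph $\cg(\mt_\X)$ of $\coh\X$ is always connected. The tubular case is due to Barot, Kussin and Lenzing \cite{BKL}, and the general statement to Fu and Geng \cite{FG}.

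A finer question is whether two tilting bundles can be joined without meeting a torsion sheaf, that is, whether the subgraph $\cg(\mt^v_\X)$ of tilting bundles is connected. This is known for domestic type ({\it cf.}~\cite{BKL,G}, and \cite{CRZ} for a geometric proof in the case of two weights). Geng \cite{G} proved it for the four tubular types. We settle the question for all weight types.

\begin{thm}[see Section~\ref{ss:main}]\label{A}
The graph $\cg(\mt^v_\X)$ is connected if and only if $\X$ is domestic or tubular. If $\X$ is wild, then for every $r$ there is a component in which all indecomposable summands of all tilting bundles have rank at least $r$. In particular, there are infinitely many components, even up to autoequivalences of $\coh\X$.
\end{thm}

Geng's theorem nevertheless extends to all weight types in another form, whose exact range we determine. A basic tilting sheaf has $n=2+\sum_i(p_i-1)$ indecomposable summands. Let $\cg_m(\X)$ be the full subgraph of $\cg(\mt_\X)$ on the tilting sheaves for which at least $m$ of these are vector bundles. Put
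\[
\nu(\X)=\begin{cases}
6&\text{if } t\ge4,\\
8&\text{if } t=3,\ p_1\ge3,\\
9&\text{if } t=3,\ p_1=2,\ p_2\ge4,\\
10&\text{if } t=3,\ p_1=2,\ p_2=3,\ p_3\ge6,\\
\infty&\text{otherwise, that is, if $\X$ is domestic.}
\end{cases}
\]

\begin{thm}[see Section~\ref{ss:main}]\label{B}
Let $\X$ be any weighted projective line.
\begin{itemize}
\item[(1)] Let $0\le m\le n$. The graph $\cg_m(\X)$ is connected if $m\le\nu(\X)$, and has infinitely many components if $m>\nu(\X)$.
\item[(2)] Let $0\le m<n$. Then $m<\nu(\X)$ if and only if any two tilting bundles are joined by a sequence of tilting bundles in which consecutive terms share at least $m$ indecomposable summands.
\end{itemize}
\end{thm}

For tubular $\X$ we have $\nu(\X)=n$, so each part contains the main theorem of \cite{G}. Our proof does not use that theorem. For the type $(2,3,7)$ we have $n=11$ and $\nu(\X)=10$. There, exchanging two summands at a time connects all tilting bundles, while exchanging one does not.

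To separate tilting bundles we need to control all cycles of the tilting graph. This is done by the following result.

\begin{thm}[see Theorem~\ref{t:cycles}]\label{C}
Let $\mh$ be a hereditary abelian category with a tilting object. The cluster-tilting graph of $\mh$ becomes simply connected when its squares and pentagons are filled in. In particular, this holds for $\cg(\mt_\X)$.
\end{thm}

For Dynkin and Euclidean quivers, Theorem~\ref{C} is proved by Qiu and Tang \cite{QT}. See \cite{FST} for marked surfaces, and compare the conjecture of Kim and Yamazaki \cite{KY} on acyclic seeds. Our proof refines the descent through Bongartz complements by which Hubery \cite{Hub} proved connectedness for hereditary algebras, and it relies on the reduction theorem of \cite{FG}. The idea of disconnecting a subgraph by separating edges of the full exchange graph comes from Warkentin's work \cite{W} on Unger's conjecture for wild quivers. He obtains such edges from special quivers called forks. We obtain separating sets of edges from tubular perpendicular categories, and this covers the minimal wild weight types as well.

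Section~\ref{s:pre} collects known facts. Section~\ref{s:bon} compares an exceptional object with the summands of its Bongartz completion. Theorem~\ref{C} is proved in Section~\ref{s:cyc}, and Theorems~\ref{A} and~\ref{B} in Section~\ref{s:con}.

\medskip
\noindent{\bf Notation.}
Hereditary categories are $k$-linear with finite dimensional $\Hom$ and $\Ext$ spaces. Tilting objects are taken basic. We write $|U|$ for the number of non-isomorphic indecomposable summands of $U$, and $U/Y$ for the complement of a summand $Y$. The subobjects and the quotients of objects of $\add U$ form $\Sub U$ and $\Fac U$. The category $U^\perp$ consists of all $M$ with $\Hom(U,M)=0=\Ext^1(U,M)$. The Euler form is $\langle-,-\rangle$, and we put $q(x)=\langle x,x\rangle$ and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$.

\section{Preliminary}\label{s:pre}

\subsection{Coherent sheaves}
We refer to \cite{GL1,M}. The line bundles are the $\co(\vec x)$, where $\vec x$ runs through the abelian group $\mathbb L$ with generators $\vec x_1,\dots,\vec x_t,\vec c$ and relations $p_i\vec x_i=\vec c$. This group is ordered by declaring the generators positive. The sheaf $\co(\vec x)\oplus\co(\vec y)$ has no self-extensions if and only if $-\vec c\le\vec y-\vec x\le\vec c$. The canonical tilting bundle is $T_{can}=\bigoplus_{0\le\vec x\le\vec c}\co(\vec x)$. Serre duality reads $D\Ext^1(M,N)\cong\Hom(N,\tau M)$.

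An indecomposable sheaf is a vector bundle or a torsion sheaf. An indecomposable torsion sheaf is uniserial, with composition factors $S,\tau S,\tau^2S,\dots$ from the top down. It has no self-extensions exactly when its length is less than the $\tau$-period of $S$. The periods greater than one are the weights. For a bundle $V$, the functor $\Hom(-,V)$ vanishes on torsion sheaves, so $\Ext^1(-,V)$ is exact on them.

The group $K_0(\X)$ is free of rank $n=n(\X)$, and its Euler form is nondegenerate. All $\tau$-orbits of simple sheaves have the same sum $\delta\in K_0(\X)$, and $\langle x,\delta\rangle=\rk x=-\langle\delta,x\rangle$. The classes of rank zero, modulo $\delta$, form a sum of root lattices of types $A_{p_i-1}$. Thus
\begin{equation}\label{e:rk0}
\rk x=0\ \Longrightarrow\ q(x)\ge0,\text{ with equality only for }x\in\Z\delta.
\end{equation}

\subsection{Weight types}
Write $\X'\le\X$ if $\X'$ arises from $\X$ by lowering weights, where weights equal to one are discarded. The minimal non-domestic types are the tubular types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, for which $n=6,8,9,10$. The other non-domestic types are wild. Therefore
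\[
\nu(\X)=\min\{n(\X')\mid \X'\le\X,\ \X'\text{ tubular}\}.
\]
In particular, $\nu(\X)<n(\X)$ exactly when $\X$ is wild, and no $\X'\le\X$ with $n(\X')\le\nu(\X)$ is wild. As usual, $\mu=\deg/\rk$ is the slope.

\begin{lem}[\cite{GL1,LM}, {\cite[Chapter 5]{M}}]\label{l:tame}
If $\X$ is domestic, then $q$ is positive semidefinite with radical $\Z\delta$. If $\X$ is tubular and $p=p_t$, then $q$ is positive semidefinite and the following hold.
\begin{itemize}
\item[(1)] $\sum_{j=0}^{p-1}\langle\tau^jx,y\rangle=\rk x\deg y-\deg x\rk y$.
\item[(2)] Indecomposable sheaves are semistable. The semistable sheaves of a fixed slope form a uniserial exact abelian subcategory.
\item[(3)] There is an autoequivalence $R$ of $\mathcal D^b(\X)$ which sends each indecomposable sheaf of rank $r$ and degree $d>0$ to a bundle of rank $r+d$ and degree $d$.
\end{itemize}
\end{lem}

\subsection{Tilting objects and mutation}
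Let $\mh$ be a hereditary abelian category with a tilting object, and let $n$ be the rank of $K_0(\mh)$. An object $U$ is {\it rigid} if $\Ext^1(U,U)=0$, and {\it exceptional} if it is also indecomposable. Two objects are {\it compatible} if their sum is rigid. Compatible objects are {\it orthogonal} if there is no nonzero morphism between them in either direction. We often use that the vanishing of $\Ext^1(M,N)$ passes to subobjects of $M$ and to quotients of $N$.

\begin{lem}[\cite{HR,HU,Hu,M}]\label{l:basic}\
\begin{itemize}
\item[(1)] A nonzero morphism between compatible exceptional objects is mono or epi. Exceptional objects have endomorphism ring $k$. The indecomposable summands of a basic rigid object can be ordered so that no nonzero morphism goes backwards.
\item[(2)] The classes of the indecomposable summands of a basic rigid object $U$ are linearly independent, and $U$ is a summand of a tilting object. It is tilting if and only if $|U|=n$, and then these classes form a basis of $K_0(\mh)$.
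\item[(3)] In $\coh\X$, exceptional sheaves are determined by their classes. A basic rigid sheaf $U$ with $|U|=n-1$ has exactly two complements. They are the end terms of a nonsplit short exact sequence with middle term in $\add U$.
\end{itemize}
\end{lem}

The sequence in (3) is the {\it exchange sequence}. We write $\mu_Z(T)$ for the mutation of a tilting sheaf $T$ at the summand $Z$.

\subsection{The cluster complex}
The {\it cluster complex} $\Delta(\mh)$ has as simplices the basic rigid objects of the cluster category of $\mh$ \cite{BMRRT}, so it depends only on $\mathcal D^b(\mh)$. Explicitly, its vertices are the exceptional objects and the shifts $P[1]$ of the indecomposable projectives, and its simplices are the sets of pairwise compatible vertices. Here shifted projectives are mutually compatible, and $P[1]$ is compatible with $M\in\mh$ if $\Hom(P,M)=0$. All maximal simplices have $n$ vertices.

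The {\it cluster-tilting graph} $\cg(\mh)$ has the maximal simplices as vertices. Two of them are adjacent if they share $n-1$ vertices. Thus $\cg(\coh\X)=\cg(\mt_\X)$. For a simplex $U$, let $\cg(U)$ be the full subgraph on the maximal simplices containing $U$.

\begin{thm}[{\cite[Theorem 1.2 and Section 3]{FG}}]\label{t:FG}
The graph $\cg(\mh)$ is connected. The link of a vertex of $\Delta(\mh)$ is isomorphic to $\Delta(\mh')$, where $\mh'$ is a hereditary abelian category with a tilting object and $K_0(\mh')$ has rank $n-1$.
\end{thm}

In \cite{FG} the category is connected, and the second assertion is expressed through Iyama--Yoshino reduction. The general case follows because $\Delta$ takes products to joins. By iteration, {\it every $\cg(U)$ is connected}.

By \cite{H}, a connected $\mh$ is derived equivalent to some $\coh\X$ or to $\mod H$ for a hereditary algebra $H$. Hence for $|U|=n-2$ the graph $\cg(U)$ is that of a quiver with two vertices: a square, a pentagon or an infinite line. In the first two cases we call $\cg(U)$ a {\it polygon}.

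\subsection{Perpendicular categories}
\begin{lem}[{\cite[Section 9]{GL2}}]\label{l:perp}
Let $\ms$ be a set of simple sheaves containing no full $\tau$-orbit. Its classes are linearly independent. The category $\ms^\perp$ is exact abelian and closed under extensions, and there is a rank preserving equivalence $\ms^\perp\simeq\coh\X'$. Here each weight is lowered by the number of members of $\ms$ in the corresponding orbit, so $n(\X')=n-|\ms|$.
\end{lem}

\section{Bongartz completions}\label{s:bon}

In this section $n\ge2$, and $\mh$ is either $\coh\X$ or $\mod H$ for a connected hereditary algebra $H$. To treat both at once, we call a sheaf {\it sincere} if its rank is positive. For modules the word has its usual meaning. Recall that a sincere rigid $H$-module is faithful.

\subsection{The completion of a sincere rigid object}
The first lemma is Bongartz's construction.

\begin{lem}\label{l:bon}
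Let $U$ be sincere and rigid. The exceptional objects in $\Sub U$ which are compatible with $U$ are the indecomposable summands of a tilting object $T_U$. In particular, if $U$ is a bundle, then $T_U$ is a tilting bundle containing $U$.
\end{lem}

\begin{proof}
There is a tilting object $P\in\Sub U$ with $\Ext^1(P,U)=0$: take $P=H$, or $P=T_{can}(-j\vec c)$ with $j\gg0$. Form a universal extension $0\to P\to B\to U'\to0$ with $U'\in\add U$, so that $\Ext^1(U,B)=0$. Then $\Ext^1(P\oplus U,B\oplus U)=0$, hence $B\oplus U$ is rigid. Its summands generate $K_0(\mh)$, so $|B\oplus U|=n$. An embedding $P\to U^a$ extends to $B$ and gives an embedding $B\to U^a\oplus U'$. Finally, any two objects of $\Sub U$ which are compatible with $U$ are compatible with each other, so all of them lie in $\add(B\oplus U)$.
\end{proof}

\subsection{Bundle part and torsion part}
\begin{lem}\label{l:parts}
Let $T=V\oplus F$ be a tilting sheaf, with $V$ a bundle and $F$ torsion. Let $\ms$ be the set of composition factors of $F$.
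\begin{itemize}
\item[(1)] $\ms$ is the set of all simple sheaves $S$ with $\Ext^1(S,V)=0$. It contains no full $\tau$-orbit, and $|\ms|=|F|$.
\item[(2)] For a bundle $V'$, the sheaf $V'\oplus F$ is tilting if and only if $V'$ is a tilting bundle of $\ms^\perp$.
\item[(3)] Every exceptional bundle compatible with $V$ is a summand of $T_V$. So $T_V$ is the only tilting bundle containing $V$.
\end{itemize}
\end{lem}

\begin{proof}
A rigid bundle is compatible with $F$ if and only if it lies in $\ms^\perp$. So $\ms$ is contained in the set $\ms'$ of simples $S$ with $\Ext^1(S,V)=0$. We have $V\ne0$, hence $\langle\delta,V\rangle\neq0$, and $\ms'$ contains no full orbit. Linear independence gives $|F|\le|\ms|\le|\ms'|$ and $|V|\le n-|\ms'|$. As $|V|+|F|=n$, these are equalities. This proves (1) and (2).

Let $W$ be an exceptional bundle compatible with $V$. Let $K$ and $I$ be the kernel and image of a left $\add V$-approximation of $W$. The map $\Hom(I,V)\to\Hom(W,V)$ is onto, and $\Ext^1(I,V)=0=\Ext^1(W,V)$. Hence $\Hom(K,V)=0=\Ext^1(K,V)$. The rational classes $x$ with $\langle x,Y\rangle=0$ for all summands $Y$ of $V$ form a space of dimension $n-|V|=|\ms|$, which is therefore spanned by $\ms$. So $\rk K=0$. Thus $K=0$ and $W\in\Sub V$, which proves (3).
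\end{proof}

\subsection{The behavior of heights}
The {\it height} $\ell M$ is the length of $M$ for a module and the rank of $M$ for a sheaf. Shifted projectives have height $0$. Put $r_0=1$ for modules and $r_0=2$ for sheaves.

\begin{lem}\label{l:tie}
Let $Y\not\cong Y'$ be compatible exceptional objects of the same height $r\ge r_0$, with $\Hom(Y,Y')\ne0$. Then $\mh=\coh\X$, the bundle $Y$ embeds in $Y'$, and $\dim\Hom(Y,Y')=1$.
\end{lem}

\begin{proof}
The first two claims follow from Lemma~\ref{l:basic}(1). Put $a=\dim\Hom(Y,Y')$ and $x=[Y']-[Y]$, so that $q(x)=2-a$. If $a\ge2$, then \eqref{e:rk0} gives $a=2$ and $x\in\Z\delta$. But then $r$ divides $\langle Y,x\rangle=1$.
\end{proof}

\begin{lem}\label{l:imag}
If $K,N$ are indecomposable with $q(K)\le0$ and $q(N)\le0$, then $(K,N)\le0$.
\end{lem}

\begin{proof}
For modules, both classes are positive imaginary roots by Kac's theorem \cite{K}. Some element $w$ of the Weyl group moves $[K]$ into the fundamental region, where the pairing with every simple root is nonpositive. Since $w[N]$ is still positive, the claim follows.

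For sheaves, put $a=\rk K$ and $b=\rk N$. If $ab=0$, then one class lies in $\Z\delta$ and $(K,N)=0$. Otherwise \eqref{e:rk0} gives
$0\le q(b[K]-a[N])\le-ab\,(K,N)$.
\end{proof}

Now let $U$ be sincere, and suppose that $U=E$ is exceptional or that $U=E\oplus X$ with $E,X$ exceptional and orthogonal. Let the $B_i$ be the indecomposable summands of $T_U/U$. Put $a_i=\dim\Hom(B_i,E)$ and $b_i=\dim\Hom(B_i,X)$, reading $X=0$ if $U=E$. Since $B_i\in\Sub U$, the coevaluation maps are injective and give exact sequences
\begin{equation}\label{e:BC}
0\to B_i\to E^{a_i}\oplus X^{b_i}\to C_i\to0.
\end{equation}

\begin{lem}\label{l:BC}\
\begin{itemize}
\item[(1)] $\Hom(U,B_i)=0=\Hom(C_i,U)$, $\dim\Hom(E,C_i)=a_i$ and $\dim\Hom(X,C_i)=b_i$. Some $a_i$ is positive, and all are if $U=E$.
\item[(2)] $\Ext^1(B_i,C_j)=0$ and $\Hom(B_j,B_i)\cong\Ext^1(C_j,B_i)\cong\Hom(C_j,C_i)$.
\item[(3)] The $C_i$ are exceptional, and $U\oplus\bigoplus_iC_i$ is tilting. It contains every exceptional quotient of $E$ which is compatible with $U$.
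\item[(4)] Nonzero maps $B_j\to B_i$ are mono, and nonzero maps $C_j\to C_i$ are epi.
\end{itemize}
\end{lem}

\begin{proof}
A nonzero map from $E$ or $X$ to $B_i$, followed by the inclusion in \eqref{e:BC}, would be split mono. This is impossible, so $B_i\in U^\perp$. Applying $\Hom(-,U)$ to \eqref{e:BC} gives $\Hom(C_i,U)=0=\Ext^1(C_i,U)$. Applying $\Hom(U,-)$ gives the stated dimensions and $\Ext^1(U,C_i)=0$. Some $a_i$ is positive because $\End(T_U)$, being derived equivalent to $\mh$, is connected. This proves (1).

We have $\Ext^1(B_i,C_j)=0=\Ext^1(C_i,C_j)$ because $C_j\in\Fac U$. The isomorphisms in (2) are connecting maps of \eqref{e:BC}. They show that the $C_i$ are indecomposable and pairwise non-isomorphic. Any two objects of $\Fac U$ which are compatible with $U$ are compatible with each other, and (3) follows.

For (4), let $i\ne j$ and $\Hom(B_j,B_i)\neq0$. Then $\Ext^1(C_i,B_j)\cong\Hom(B_i,B_j)=0$. Since $\Ext^1(C_i,B_i)$ and $\Ext^1(C_j,B_j)$ are nonzero, $B_i$ is not a quotient of $B_j$ and $C_j$ is not a subobject of $C_i$. Now apply Lemma~\ref{l:basic}(1).
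\end{proof}

The next lemma is the main step. For modules and $U=E$, compare \cite{Hub}.

\begin{lem}\label{l:key}
Suppose that $\ell E=r\ge r_0$, $\ell X\le r$ and $a_i\ge1$. Then $B_i$ or $C_i$ has height less than $r$, unless $a_i=b_i=1$ and $\ell X=\ell B_i=r$.
\end{lem}

\begin{proof}
Drop the index, and assume $\ell B\ge r$ and $\ell C\ge r$. We have
\begin{equation}\label{e:sum}
\ell B+\ell C=ar+b\,\ell X.
\end{equation}
Suppose $a\ge2$. Lemma~\ref{l:tie} gives $\ell B>r$ and $\ell C>r$, so $(a,b)\ne(2,0)$. A nonzero map $B\to E$ is then epi with kernel $K\ne0$, and a nonzero map $E\to C$ is mono with cokernel $N\neq0$. By Lemma~\ref{l:BC} we have $\Hom(K,B)\cong\End(B)=k$ and $\Hom(C,N)\cong\End(C)=k$. So $K$ and $N$ are indecomposable. From \eqref{e:BC} we get $(B,C)=a^2+b^2-2$, whence
\[
q(K)=q(N)=2-a\le0,\qquad (K,N)=a^2+b^2-2a>0.
\]
This contradicts Lemma~\ref{l:imag}. Hence $a=1$.

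Suppose $b\ge2$. Then $\ell B>\ell X$ and $\ell C>\ell X$, where Lemma~\ref{l:tie} is used if $\ell X=r$. The same argument with $X$ in place of $E$ gives $q(K)=q(N)=2-b\le 0$ and $(K,N)=1+b^2-2b>0$, again a contradiction. So $b\le1$, and \eqref{e:sum} forces $b=1$ and $\ell X=\ell B=r$.
\end{proof}

\begin{lem}\label{l:lower}
Let $E$ be an exceptional bundle of rank $r\ge2$. There is an exceptional bundle of rank less than $r$ which is compatible with all indecomposable summands of $T_E$ of rank $r$, in particular with $E$.
\end{lem}

\begin{proof}
Take $U=E$. The summands of $T_E$ generate $K_0(\X)$, so some $\rk B_j$ is not divisible by $r$. If $\rk B_j<r$, take $B_j$. Otherwise $\rk B_j>r$, and Lemma~\ref{l:key} and \eqref{e:BC} give $0<\rk C_j<r$. If $\rk B_i=r$, then $B_j$ does not embed in $B_i$. So $C_j$ is compatible with $B_i$ by Lemma~\ref{l:BC}(2),(4).
\end{proof}

\section{Cycles in the tilting graph}\label{s:cyc}

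\subsection{Lower links and line bundles}
\begin{lem}\label{l:link}
Let $\mh$ be as in Section~\ref{s:bon}, with $n\ge3$. Let $E$ be exceptional of height $r\ge r_0$. The vertices of height less than $r$ which are compatible with $E$ span a connected subcomplex $L(E)$ of $\Delta(\mh)$.
\end{lem}

\begin{proof}
Let $L'\subseteq L(E)$ be spanned by the vertices which are shifted projectives, subobjects of $E$ or quotients of $E$. Any other vertex $X$ of $L(E)$ is orthogonal to $E$, by Lemma~\ref{l:basic}(1). We claim that $X$ has a neighbor in $L'$. If $E\oplus X$ is not sincere, a shifted projective will do. Otherwise take $U=E\oplus X$ and an index with $a_i\ge1$. By Lemma~\ref{l:key}, $B_i$ or $C_i$ lies in $L(E)$. It is not orthogonal to $E$, so it lies in $L'$.

It remains to show that $L'$ is connected. If $E$ is not sincere, a vertex $P[1]$ with $\Hom(P,E)=0$ is adjacent to all other vertices of $L'$. If $E$ is sincere, take $U=E$ and put
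\[
I=\{i\mid\ell B_i<r\},\qquad J=\{j\mid\ell C_j<r\}.
\]
By Lemmas~\ref{l:bon} and~\ref{l:BC}(3), the vertices of $L'$ are those of the two simplices $\{B_i\}_{i\in I}$ and $\{C_j\}_{j\in J}$. We may assume that both are nonempty. By Lemma~\ref{l:key}, $I\cup J$ contains all $n-1\ge2$ indices, so we can choose $i\in I$ and $j\in J$ with $i\ne j$.

If $\Hom(B_j,B_i)=0$, then $B_i$ is adjacent to $C_j$. Otherwise Lemma~\ref{l:BC}(2),(4) gives $j\in I$ and $i\in J$. In that case $\Hom(B_i,B_j)=0$, so $B_j$ is adjacent to $C_i$.
\end{proof}

\begin{lem}\label{l:line}
The line bundles span a connected subcomplex $\Lambda$ of $\Delta(\coh\X)$. Every closed edge path through sheaves of rank at most one is null-homotopic in $\Delta(\coh\X)$.
\end{lem}

\begin{proof}
The complex $\Lambda$ contains the Cayley graph of $\mathbb L$ for the generators $\vec x_i,\vec c$, so it is connected. Every element between $-\vec c$ and $\vec c$ is a difference of two elements between $0$ and $\vec c$. Thus each edge of $\Lambda$ lies in a simplex $T_{can}(\vec x)$, inside which it is homotopic to a path in the Cayley graph. The loop of a relation $p_i\vec x_i=\vec c$ also lies in such a simplex. The loop of a commutator of $\vec x_i$ and $\vec x_j$ bounds two triangles, since $\co(\vec x_i)$ and $\co(\vec x_j)$ are compatible. So $\Lambda$ is simply connected.

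By Lemma~\ref{l:parts}, every rigid torsion sheaf is compatible with a line bundle. We may therefore insert a line bundle between any two consecutive torsion vertices of a path. To remove a torsion vertex $Z$, it now suffices to know that the line bundles compatible with $Z$ span a connected subcomplex. Suppose that $Z$ lies in the $i$-th exceptional tube. It is fixed by the twists by $\vec c$ and by $\vec x_j$ for $j\neq i$. So two line bundles compatible with $Z$ are joined, through such line bundles, by steps $\pm\vec c$, $\pm\vec x_j$ and at most one step $a\vec x_i$ with $0<a<p_i$.
\end{proof}

\subsection{Squares and pentagons}
Let $\mh$ be any hereditary abelian category with a tilting object.

\begin{prop}\label{p:sc}
If $n\ge3$, then $\Delta(\mh)$ is simply connected.
\end{prop}

\begin{proof}
By Theorem~\ref{t:FG}, a cluster complex is connected as soon as $n\ge2$. If $\mh$ is not connected, then $\Delta(\mh)$ is the join of a connected complex with a nonempty one, and so is simply connected. By \cite{H} we may thus assume that $\mh$ is as in Section~\ref{s:bon}.

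We contract a closed edge path by induction on the maximal height $r$ of its vertices. If $r<r_0$, then either the path lies in the simplex of shifted projectives or Lemma~\ref{l:line} applies. Let $r\ge r_0$. We first remove each edge whose two ends $E,X$ have height $r$, by inserting common neighbors.

{\it Case 1: $E$ and $X$ are not orthogonal}, say $\Hom(X,E)\ne0$. By Lemma~\ref{l:tie}, both are bundles and $X$ is a summand of $T_E$. Lemma~\ref{l:lower} gives a common neighbor of smaller height.

{\it Case 2: $E$ and $X$ are orthogonal.} If $E\oplus X$ is not sincere, a shifted projective is a common neighbor. Otherwise apply Lemma~\ref{l:key} to $U=E\oplus X$. It gives either a common neighbor of smaller height, or a common neighbor $B_i$ of height $r$ which is orthogonal to neither $E$ nor $X$. In the latter case we insert $B_i$ and apply Case~1 twice.

Now, for each vertex $E$ of height $r$ on the path, the preceding and following vertices lie in $L(E)$. By Lemma~\ref{l:link} we can replace the passage through $E$ by a path in $L(E)$. This is a homotopy inside the star of $E$. The resulting closed path has maximal height less than $r$.
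\end{proof}

The passage from a complex to its dual graph is standard ({\it cf.}~\cite[Section 7]{QT}). We include it in the form that we need.

\begin{thm}\label{t:cycles}
Attaching a $2$-cell to each polygon of $\cg(\mh)$ gives a simply connected complex. In particular, let $\Sigma$ be a set of edges which contains an even number of edges of each polygon. Then there is a $\Z/2$-valued function on the vertices of $\cg(\mh)$ which changes its value exactly along the edges in $\Sigma$.
\end{thm}

\begin{proof}
Let $\varphi$ assign elements of a group to the oriented edges, with $\varphi(T',T)=\varphi(T,T')^{-1}$ and with trivial product around each polygon. Both claims follow once we show that every such $\varphi$ has a {\it potential}, that is, a function $f$ with $\varphi(T,T')=f(T)^{-1}f(T')$. We use induction on $n$. For $n\le2$ the graph is a tree or a polygon, and the claim is clear.

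Let $n\ge3$. By Theorem~\ref{t:FG} and induction, $\varphi$ has a potential $f_E$ on $\cg(E)$ for each vertex $E$ of $\Delta(\mh)$. For adjacent $E,E'$ the graph $\cg(E\oplus E')$ is connected, so on it $f_E=g_{EE'}f_{E'}$ with a constant $g_{EE'}$. For a triangle $E,E',E''$, evaluation at a maximal simplex containing it gives $g_{EE'}g_{E'E''}=g_{EE''}$. By Proposition~\ref{p:sc} there are elements $h_E$ with $g_{EE'}=h_E^{-1}h_{E'}$. The functions $h_Ef_E$ agree on overlaps. Every edge lies in some $\cg(E)$, so they glue to a potential.
\end{proof}

\section{Connectedness of tilting bundles}\label{s:con}

From now on $\mh=\coh\X$. We write $\nu=\nu(\X)$ and $\cg_m=\cg_m(\X)$.

\subsection{Domestic and tubular type}
We begin with a short proof of the known cases. As in \cite{G}, we fix one summand and mutate the others in one direction.

\begin{lem}\label{l:up}
Let $\X$ be domestic or tubular, and let $E$ be an indecomposable summand of a tilting bundle $T$. In the tubular case assume that $T$ has an indecomposable summand $Y$ with $\mu Y<\mu E$. Then $T$ and $T_E$ lie in the same component of $\cg(\mt^v_\X)$.
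\end{lem}

\begin{proof}
Let $\Omega$ be the set of exceptional bundles $W$ which are compatible with $E$ and satisfy $\Ext^1(W,T)=0$. We claim that $\Omega$ is finite. If not, the classes of its members are unbounded, and their directions accumulate at a nonzero real class $\rho$ with
\[
q(\rho)=0,\qquad\rk\rho\ge0,\qquad\langle E,\rho\rangle\ge0,\qquad\langle\rho,M\rangle\ge0\ \text{ for }M\in\add T.
\]
Since $q$ is semidefinite, $\rho$ lies in the radical. So $\tau\rho=\rho$ and $\langle\rho,E\rangle=0$. In the domestic case $\rho$ is a nonzero multiple of $\delta$, which is absurd. In the tubular case Lemma~\ref{l:tame}(1) gives $\deg\rho=\mu E\cdot\rk\rho$, and then
\[
0\le p\langle\rho,Y\rangle=\rk\rho\cdot\rk Y\cdot(\mu Y-\mu E).
\]
Hence $\rk\rho=\deg\rho=0$ and $\langle\rho,-\rangle=0$, which is again absurd.

Starting from $T$, mutate as long as possible at summands $W\ne E$ whose exchange sequence has the form $0\to W^*\to M\to W\to0$. All summands stay in $\Omega$. Each step strictly enlarges $\Fac$ of the tilting bundle, since $W\in\Fac M$ and $\Ext^1(W,W^*)\neq0$. So the process stops at some $T'$, in which each summand $W\ne E$ lies in $\Sub(T'/W)$. Descending induction along the order of Lemma~\ref{l:basic}(1) gives $T'\in\Sub E$. Thus $T'=T_E$.
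\end{proof}

\begin{prop}[\cite{BKL,G}]\label{p:tame}
If $\X$ is domestic or tubular, then $\cg(\mt^v_\X)$ is connected.
\end{prop}

\begin{proof}
We have $T_{\co(\vec x+\vec c)}=T_{can}(\vec x)$. Lemma~\ref{l:up} with $E=\co(\vec x+\vec c-\vec x_i)$ joins $T_{can}(\vec x)$ to $T_{can}(\vec x-\vec x_i)$; if $t=0$, read $\vec c$ for $\vec x_i$. So all twists of $T_{can}$ lie in one component $\Gamma_0$. Vector bundle duality acts on $\cg(\mt_\X^v)$, preserves $\Gamma_0$ and ranks, and changes the sign of slopes.

Let $\Gamma$ be a component. Choose $T\in\Gamma$ and an indecomposable summand $E$ of $T$ so that $r=\rk E$ is as small as possible. The summands of $T$ generate $K_0(\X)$, so their slopes are not all equal. After dualizing if necessary, Lemma~\ref{l:up} gives $T_E\in\Gamma$. If $r=1$, then $\Gamma=\Gamma_0$.

Suppose $r\ge2$, and take $U=E$ in \eqref{e:BC}. By minimality $\rk B_i\ge r$ for all $i$, so $\rk C_i<r$ for all $i$ by Lemma~\ref{l:key}. In the tubular case we also have $\mu B_i<\mu E$. Indeed, $\mu B_i\le\mu E$ by semistability. If equality held, then by Lemma~\ref{l:tame}(2) some component of $B_i\to E^{a_i}$ would be mono with a nonzero bundle as cokernel, giving $\rk B_i<r$.

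At least two of the $C_i$ are bundles. Otherwise Lemma~\ref{l:parts}, applied to $E\oplus\bigoplus_iC_i$, would make $E$ an indecomposable bundle of rank $r$ on $\mathbb P^1$. Name two of them $C_i,C_j$ so that $\Hom(B_j,B_i)=0$. Then $U'=B_i\oplus E\oplus C_j$ is a rigid bundle, and $T_{U'}\in\Gamma$ by Lemma~\ref{l:up}. As $\rk C_j<r$, this contradicts the choice of $r$.
\end{proof}

\subsection{Connectedness up to the bound}
\begin{prop}\label{p:pos}
If $m\le\min(n,\nu)$, then $\cg_m$ is connected.
\end{prop}

\begin{proof}
We use induction on $m$. The graph $\cg_0=\cg_1=\cg(\mt_\X)$ is connected by Theorem~\ref{t:FG}. Let $m\ge2$. For $T\in\cg_{m-1}$ with bundle part $V$, put $\widehat T=T$ if $|V|\ge m$, and $\widehat T=T_V$ if $|V|=m-1$. It suffices to join $\widehat T$ and $\widehat{T'}$ in $\cg_m$ whenever $T$ and $T'$ are adjacent in $\cg_{m-1}$. Let $V,V'$ be their bundle parts. We may assume that $|V|=m-1$ and $V'\ne V$.

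{\it Case 1: $|V'|=m$.} Then $V$ is a summand of $V'$, and $T_V$ contains $V'$ by Lemma~\ref{l:parts}(3). So $T_V$ and $T'$ lie in the connected subgraph $\cg(V')$ of $\cg_m$.

{\it Case 2: $|V'|=m-1$.} Then $T$ and $T'$ have the same torsion part $F\ne0$. Let $Z$ be an indecomposable summand of $F$ of maximal length. Being uniserial, $Z$ lies neither in $\Sub(F/Z)$ nor in $\Fac(F/Z)$. So an exchange sequence for $Z$ cannot consist of torsion sheaves, and both $\mu_Z(T)$ and $\mu_Z(T')$ have torsion part $F/Z$.

By Lemma~\ref{l:parts}(2), the tilting sheaves with torsion part $F/Z$ span a copy of $\cg(\mt^v_{\X'})$ in $\cg_m$, where $\X'\le\X$ and $n(\X')=m\le\nu$. Such an $\X'$ is not wild, so this copy is connected by Proposition~\ref{p:tame}. Finally, Case~1 joins $\widehat T$ to $\mu_Z(T)$ and $\widehat{T'}$ to $\mu_Z(T')$.
\end{proof}

\subsection{Wild type}
Let $\X$ be wild. Choose weights $1\le p_i'\le p_i$ which define a tubular $\X'\le\X$ with $n(\X')=\nu$. For each $i$ with $p'_i<p_i$, choose an indecomposable sheaf of length $p_i-p_i'$ in the $i$-th exceptional tube. Let $F$ be the direct sum of all nonzero subsheaves of the chosen sheaves, and let $\ms$ be its set of composition factors. Then $F$ is rigid, $|F|=|\ms|=n-\nu>0$, and $\ms^\perp\simeq\coh\X'$. So $V\oplus F$ is a tilting sheaf for every tilting bundle $V$ of $\ms^\perp$.

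\begin{lem}\label{l:ext}
Let $M\in\ms^\perp$ be an exceptional bundle with $\rk M>42$. Then $\dim\Ext^1(S,M)\ge2$ for every simple sheaf $S\notin\ms$.
\end{lem}

\begin{proof}
Let $\widetilde S$ be the longest uniserial sheaf with socle $S$ whose other composition factors all lie in $\ms$. Then $\widetilde S\in\ms^\perp$ by Serre duality, and $\Ext^1(\widetilde S,M)\cong\Ext^1(S,M)$. So it suffices to show that $e(S')=\dim\Ext^1(S',M)$ is at least $2$ for each simple object $S'$ of $\coh\X'$.

We work in $\coh\X'$, where $q$ is semidefinite. Serre duality and the Cauchy--Schwarz inequality give $|e(S')-e(\tau S')|=|(M,\tau S')|\le2$. The orbit of $S'$ has at most six members. If $e(S')\le1$, then $e\le7$ on this orbit. But the sum of $e$ over the orbit is $\rk M>42$.
\end{proof}

\begin{lem}\label{l:far}
For every $r$ there is a tilting bundle $V$ of $\ms^\perp$ with the following property. Each indecomposable summand $Y$ of $V$ has rank at least $r$, and there is an exceptional bundle $M_Y\in\ms^\perp\cap(V/Y)^\perp$ with $\rk M_Y>42$.
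\end{lem}

\begin{proof}
We work in $\coh\X'$. For each indecomposable summand $Y$ of $T_{can}$, the category $(T_{can}/Y)^\perp$ contains an exceptional sheaf. For $Y=\co$ take $\co$, and for $Y=\co(\vec c)$ take $\tau\co(\vec c)$. For $Y=\co(a\vec x_i)$ with $0<a<p_i'$, take the simple quotient of $Y$ in the $i$-th exceptional tube. After a twist by a large multiple of $\vec c$, these sheaves and the summands of $T_{can}$ all have positive degree. Now apply a high power of the functor $R$ of Lemma~\ref{l:tame}(3).
\end{proof}

Fix $r\ge2$ and such a $V$. Let $\mk$ be the set of tilting sheaves whose bundle part is exactly $V$. Let $\Sigma$ be the set of edges of $\cg(V)$ which have exactly one end in $\mk$.

\begin{lem}\label{l:even}
Every polygon contains an even number of edges of $\Sigma$.
\end{lem}

\begin{proof}
This is clear for a polygon inside $\cg(V)$. Suppose that some other polygon $\cg(U)$ contains an edge of $\Sigma$, joining $T=V\oplus F'\in\mk$ to $\mu_Z(T)$. Then $Z$ is a summand of $F'$, the torsion part of $\mu_Z(T)$ is $F'/Z$, and
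\[
U=(V/Y)\oplus(F'/Z)
\]
for an indecomposable summand $Y$ of $V$. We reach a contradiction by showing that $\cg(U)$ is infinite.

By Lemma~\ref{l:parts}(1), the set of composition factors of $F'$ is $\ms$, and that of $F'/Z$ is $\ms\setminus\{S_0\}$ for some $S_0\in\ms$. Let $l\ge1$ be minimal with $\tau^lS_0\notin\ms$. Let $N$ be the uniserial sheaf with factors $\tau S_0,\dots,\tau^lS_0$ from top to socle. It is exceptional, because $l$ is less than the period of $S_0$.

For $S\in\ms\setminus\{S_0\}$ we have $\Hom(S,N)=0=\Hom(N,\tau S)$, so $N\in(F'/Z)^\perp$. All factors of $\tau^{-1}N$ lie in $\ms$, so Serre duality gives $N\in W^\perp$ for every $W\in\ms^\perp$. Thus $N$ and $M=M_Y$ both lie in $U^\perp$, and
\[
\Hom(M,N)=\Hom(N,M)=\Ext^1(M,N)=0.
\]
By Lemma~\ref{l:ext}, $e=\dim\Ext^1(N,M)\ge\dim\Ext^1(\tau^lS_0,M)\ge2$. The extension closure of $M$ and $N$ is equivalent to the category of representations of the quiver with two vertices and $e$ parallel arrows \cite{R}. Hence $U^\perp$ contains infinitely many exceptional sheaves $Q$.

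For each $Q$, form a universal extension $0\to U'\to\widetilde Q\to Q\to0$ with $U'\in\add U$ and $\Ext^1(\widetilde Q,U)=0$. We also have $\Ext^1(U,\widetilde Q)=0=\Ext^1(\widetilde Q,Q)$, so $U\oplus\widetilde Q$ is rigid. Since $\Hom(U,Q)=0$, the sheaf $Q$ is the quotient of $\widetilde Q$ by the trace of $U$. This operation is additive, so $Q$ arises in the same way from one indecomposable summand of $\widetilde Q$. Therefore infinitely many exceptional sheaves are compatible with $U$, and $\cg(U)$ is infinite.
\end{proof}

\begin{prop}\label{p:neg}
There is a $\Z/2$-valued function $f$ on tilting sheaves such that:
\begin{itemize}
\item[(1)] $f$ is constant on each connected subgraph of $\cg(\mt_\X)$ disjoint from $\mk$;
\item[(2)] $f(T_V)=1$;
\item[(3)] $f(T)=0$ whenever $T$ has a nonzero bundle summand of rank less than $r$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{l:even} and Theorem~\ref{t:cycles}, there is a function $f$ which changes exactly along $\Sigma$. This gives (1). Normalize it by $f(V\oplus F)=0$. As $\cg(V)$ is connected, $f$ is $0$ on $\mk$ and $1$ on the rest of $\cg(V)$. This gives (2), since $|V|=\nu<n$.

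Let $E$ be an exceptional bundle of rank less than $r$. It is not a summand of $V$, so by (1) the function $f$ takes a single value $c(E)$ on $\cg(E)$. Two compatible such bundles lie in a common tilting sheaf, so they have the same value. By Lemmas~\ref{l:lower} and~\ref{l:line}, $c(E)$ is therefore independent of $E$.

To compute this value, take a line bundle $L\in\ms^\perp$. The connected graph $\cg(F)$ contains $V\oplus F$ and meets $\cg(L)$. It contains no edge of $\Sigma$, since one end of such an edge has only $|F|-1$ torsion summands. Hence $c(L)=0$, which proves (3).
\end{proof}

\subsection{Proof of the main results}\label{ss:main}
\begin{proof}[Proof of Theorem~\ref{A} and Theorem~\ref{B}(1)]
For $m\le\nu$, apply Proposition~\ref{p:pos}. Let $\nu<m\le n$, so that $\X$ is wild. Given $r\ge2$, take $V$ and $f$ as above. The graph $\cg_m$ is disjoint from $\mk$, so $f=1$ on the component of $T_V$ in $\cg_m$. By Proposition~\ref{p:neg}(3), every indecomposable bundle occurring as a summand in this component has rank at least $r$.

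The least rank of such a summand is an invariant of a component, and it is preserved by autoequivalences of $\coh\X$. We have shown that it is unbounded. So there are infinitely many components, even up to autoequivalences. Theorem~\ref{A} is the case $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $m<\nu$. Two tilting bundles are joined by a path in $\cg_{m+1}$. The bundle parts of consecutive terms share at least $m$ summands. Replacing each term by $T_W$, where $W$ is its bundle part, gives the required sequence.

Let $\nu\le m<n$, and take $V$ and $f$ as above with $r=2$. Suppose that distinct tilting bundles $T,T'$ share a summand $U$ with $|U|\ge\nu$. If $\cg(U)$ met $\mk$, then $U=V$, contrary to Lemma~\ref{l:parts}(3). So $f(T)=f(T')$ by Proposition~\ref{p:neg}(1). Since $f(T_V)=1$ and $f(T_{can})=0$, no sequence of the required kind joins $T_V$ to $T_{can}$.
\end{proof}

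\begin{thebibliography}{BMRRT}

\bibitem[BKL]{BKL} M. Barot, D. Kussin and H. Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010), 4313--4330.

\bibitem[BMRRT]{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[CRZ]{CRZ} J. Chen, S. Ruan and H. Zhang, \emph{Geometric model for weighted projective lines of type $(p,q)$}, arXiv:2310.04695.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FG]{FG} C. Fu and S. Geng, \emph{On cluster-tilting graphs for hereditary categories}, Adv. Math. 383 (2021); arXiv:1811.04735.

\bibitem[GL1]{GL1} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

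\bibitem[GL2]{GL2} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

\bibitem[G]{G} S. Geng, \emph{Mutation of tilting bundles of tubular type}, J. Algebra 550 (2020); arXiv:1904.02620.

\bibitem[H]{H} D. Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. 144 (2001), 381--398.

\bibitem[HR]{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[HU]{HU} D. Happel and L. Unger, \emph{On the set of tilting objects in hereditary categories}, Fields Inst. Commun. 45, Amer. Math. Soc., 2005, 141--159.

\bibitem[Hub]{Hub} A. Hubery, \emph{The cluster complex of an hereditary artin algebra}, Algebr. Represent. Theory 14 (2011); arXiv:0812.1475.

\bibitem[H\"u]{Hu} T. H\"ubner, \emph{Exzeptionelle Vektorb\"undel und Reflektionen an Kippgarben \"uber projektiven gewichteten Kurven}, Dissertation, Universit\"at Paderborn, 1996.

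\bibitem[K]{K} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem[KY]{KY} H. K. Kim and M. Yamazaki, \emph{Comments on exchange graphs in cluster algebras}, arXiv:1612.00145.

\bibitem[LM]{LM} H. Lenzing and H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14, Amer. Math. Soc., 1993, 313--337.

\bibitem[M]{M} H. Meltzer, \emph{Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines}, Mem. Amer. Math. Soc. 171 (2004), no. 808.

\bibitem[QT]{QT} Y. Qiu and L. Tang, \emph{From green mutation to $\mathrm X$-evolution: flows and foliations on cluster complexes}, arXiv:2501.15756.

\bibitem[R]{R} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

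\bibitem[W]{W} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Dissertation, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
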